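# A short proof of local connectivity of deformation spaces at minimally parabolic and quasiconformally rigid points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, unified proof of the theorems of Brock, Bromberg, Canary and Minsky that rule out bumping and self-bumping in deformation spaces of hyperbolic 3-manifolds. We pinch curves along Thurston's stretch lines, where an elementary length estimate controls subsurface projections. We then show that the resulting paths converge by a countability argument, in place of the usual convergence theorems.

## 1. Introduction

Let $M$ be a compact, oriented, hyperbolizable 3-manifold with non-abelian fundamental group. Let $AH(M)$ be the space of conjugacy classes of discrete faithful representations $\pi_1(M)\to\mathrm{PSL}_2(\mathbb C)$.

Two components of the interior of $AH(M)$ *bump* at $\rho$ if $\rho$ lies in both closures. A component $B$ *self-bumps* at $\rho$ if $V\cap B$ is disconnected for every sufficiently small neighbourhood $V$ of $\rho$. Self-bumping of a Bers slice within its closure is defined in the same way.

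A representation is *minimally parabolic* if every parabolic lies in a rank-two abelian subgroup. It is *quasiconformally rigid* if every component of its conformal boundary is a thrice-punctured sphere.

We prove all the main results of [BBCM1].

**Theorem.** *Let $\rho\in\partial AH(M)$.*

**(a)** *If $M$ has incompressible boundary and $\rho$ is minimally parabolic, there is no bumping or self-bumping at $\rho$, and $AH(M)$ is locally connected at $\rho$.*

**(b)** *If $\rho$ is quasiconformally rigid, there is no bumping at $\rho$.*

**(c)** *If $\rho$ is quasiconformally rigid, and $M$ is acylindrical or is $S\times I$ for a closed surface $S$, there is no self-bumping at $\rho$, and $AH(M)$ is locally connected at $\rho$.*

**(d)** *Suppose $\rho$ lies in the boundary of a Bers slice $B_Y$ of a closed surface, and every component of its conformal boundary other than $Y$ is a thrice-punctured sphere. Then $B_Y$ does not self-bump at $\rho$, and its closure is locally connected at $\rho$.*

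### Previous work

The theorem is due to Brock, Bromberg, Canary and Minsky [BBCM1]. Ohshika [Oh2] independently proved (d), and part of (c) for $S\times I$, using geometric limits of model manifolds. Anderson and Lecuire [AL] proved local connectivity in the strong topology.

The strongest result we know is that of Brock, Bromberg, Canary, Lecuire and Minsky [BBCLM], who extend (c) to all $M$ with incompressible boundary. Their proof reuses the paths of [BBCM1] and adds a compactness theorem of Lecuire and the results of [BBCL].

### What is new

One has to join two sequences converging to $\rho$ by paths that also converge to $\rho$. We simplify three steps.

1. **Constructing the paths.** Sections 5 and 6 of [BBCM1] build Fenchel–Nielsen coordinates adapted to subsurface projections. They then pinch curves one at a time, in an order taken from the theory of hierarchies. We pinch all the curves at once along a stretch line. Lemmas 1 and 2 give all the control needed.

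2. **Proving that the paths converge.** To find limits, [BBCM1] uses the Double Limit Theorem, further compactness theorems of Thurston and Ohshika, and the theory of $\mathbb R$-trees. To identify the limits it uses the covering theorem and theorems of Waldhausen and Canary–Hersonsky. We show only that the possible limits form a countable set. Some small sphere about $\rho$ misses this set, so the paths eventually cannot cross it.

3. **The case $S\times I$.** We do not need to track the vertical order of Margulis tubes along the paths.

The short argument against bumping is that of [BBCM1], following [CMi], and is repeated for completeness. The quantity $m_a$ below also comes from [BBCM1]. Measuring it from a fixed base point follows [BBCL], and mirror images are used in [BBCLM].

No result proved in [BBCM1] or [BBCLM] is assumed. Like those papers, we rely on the Ending Lamination Theorem and related results, whose own proofs use some of the tools listed above. Every three-dimensional theorem quoted in Section 2 is also an input to [BBCM1], except the older result (K4), which replaces [BBCM2, Theorem 1.2]. Section 6 recovers the theorem of [BBCLM] with one further citation.

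## 2. Notation and quoted results

### Surfaces

Let $S$ be a closed oriented surface of genus at least two, and let $\mathcal T(S)$ be its space of marked hyperbolic metrics. All constants may depend on $S$.

*Curves* are essential and simple. *Subsurfaces* are connected, essential, and not pairs of pants; annuli and $S$ itself are allowed. A curve *cuts* a subsurface $W$ if it cannot be isotoped off $W$. It then has a projection $\pi_W$ to the curve graph $\mathcal C(W)$ [MM2]. For $X\in\mathcal T(S)$, let $\pi_W(X)$ be the projection of a shortest curve on $X$ that cuts $W$. Write $d_W$ for the distance between projections.

The distance $d_W(b,c)$ is bounded in terms of $k$ if $i(b,c)\le k$, or if some essential simple arc of $W$ meets each of $b,c$ at most $k$ times. For an annulus, the arc is taken in the annular cover, and $b,c$ are replaced by lifts crossing that cover.

For non-annular $W$, the graph $\mathcal C(W)$ is Gromov hyperbolic [MM1], and its boundary is the space of ending laminations on $W$ [Kl].

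For a curve $a$, set
$$m_a(X,Y)=\max\Big\{\frac1{\ell_X(a)},\ \frac1{\ell_Y(a)},\ \sup_{W:\,a\subset\partial W}d_W(X,Y)\Big\}.$$
This satisfies the triangle inequality. Note that a curve crossing $a$ cuts every $W$ with $a\subset\partial W$.

**(S1) Short pants** (Bers; in this form [Pa, Theorem 1.1]). A compact hyperbolic surface $F$ with geodesic, possibly empty, boundary has a pants decomposition whose curves have length at most $\max\{\ell(\partial F),\operatorname{area}(F)\}$.

**(S2) Short transversals.** If $\ell_X(a)\ge\epsilon$, some curve crossing $a$ has length at most $L(\epsilon)$. Indeed, either a curve from (S1) crosses $a$, or $a$ is one of those curves. In the second case, close up shortest arcs in the adjacent pants along $a$.

**(S3) Stretch lines** ([Th]; see also [PT]). For every $X\in\mathcal T(S)$ and multicurve $\mu$ there is a continuous path $(X_t)_{0<t\le1}$ with $X_1=X$ such that
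$$\ell_{X_t}(b)\ge t\,\ell_X(b)\quad\text{for every curve }b,\qquad\text{with equality for }b\in\mu. \tag{1}$$

We call this a *contraction along $\mu$*. It is a stretch line run backwards: complete $\mu$ to a finite lamination with ideal triangles as complementary regions, and multiply all shears by $t$. Thurston's explicit map on ideal triangles gives a $(1/t)$-Lipschitz map $X_t\to X$ that stretches every leaf by exactly $1/t$.

### Kleinian groups

We use the standard deformation theory in [CMc, Chapter 7]. The space $AH(M)$ is closed in the character variety, so it has a metric whose closed balls are compact. Translation lengths $\ell_\nu(a)$ are continuous in $\nu$.

Let $\Theta(\nu)$ be the marked oriented homeomorphism type of a compact core of $N_\nu=\mathbb H^3/\nu(\pi_1M)$. The components of the interior of $AH(M)$ are the fibres of $\Theta$ in the interior. Let $AH_0(M)$ be the set where $\Theta$ is the type of $M$, and let $B$ be the corresponding component.

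Suppose $\partial M$ is incompressible, and let $\partial_0M$ be the union of its non-torus components. The conformal boundary gives a homeomorphism $q:\mathcal T(\partial_0M)\to B$. For $M=S\times I$ we have $AH_0(M)=AH(M)$, and we write $q=Q(X,Y)$, with $X$ on top. The Bers slice $B_Y$ is $Q(\mathcal T(S),Y)$.

For $\nu\in AH_0(M)$, the rank-one cusps correspond to the components of a multicurve $\alpha(\nu)\subset\partial_0M$. We call its complementary components *sides*. Each side is either geometrically finite, with a conformal structure, or degenerate, with an ending lamination [Bo]. A pair of pants carries no parameters. On a component $S$ of $\partial_0M$, these invariants are the top invariants of the surface group $\nu|_S=\nu|_{\pi_1S}$, because the end facing $S$ lifts to that cover.

The statements below also hold with top and bottom exchanged.

**(K1) Ending Lamination and Density Theorems** [Mi2, BCM]. If $\partial M$ is incompressible, a point $\nu\in AH_0(M)$ is determined by $\alpha(\nu)$ and the invariants of its sides, and $AH(M)$ is the closure of its interior.

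**(K2) Limits of ending laminations** [BBCM2, Theorem 1.1]. Let $Q(X_n,Y_n)\to\nu$, and let $\lambda$ be an ending lamination on a non-annular subsurface $F$. Then $F$ is a degenerate top side of $\nu$ with lamination $\lambda$ if and only if $\pi_F(X_n)\to\lambda$.

**(K3) Length Bound Theorem** [Mi2, BCM]. For any curve $a$ and any sequences $X_n,Y_n$, we have $\ell_{Q(X_n,Y_n)}(a)\to0$ if and only if $m_a(X_n,Y_n)\to\infty$.

**(K4)** [Mi1, Theorem B]. If $\nu_n\in AH(S\times I)$, the curves $b_n,c_n$ have bounded $\nu_n$-length, and $d_{W_n}(b_n,c_n)\to\infty$, then $\ell_{\nu_n}(\partial W_n)\to0$.

**(K5)** [Be]. We have $\ell_{Q(X,Y)}\le2\ell_X$, and Bers slices have compact closure. If $Q(X_n,Y_n)\to\nu$ and $X_n\to X$ in $\mathcal T(S)$, then the top of $\nu$ is a single geometrically finite side with structure $X$. (Quasiconformal conjugacies with dilatation tending to 1 reduce this to the case $X_n=X$.)

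**(K6) Geometric limits.** If $\rho_n\to\rho$ in $AH(M)$, a subsequence of $N_{\rho_n}$ has a geometric limit $\widehat N$ covered by $N_\rho$ [JM].

- If $\rho$ is quasiconformally rigid, some compact core of $N_\rho$ embeds in $\widehat N$ under this covering. This is [ACCS, Proposition 3.2 and Remark 3.3] together with tameness [Ag, CG]. Here $\partial M$ may be compressible.
- If $\partial M$ is incompressible and $\rho$ is minimally parabolic, then $\widehat N=N_\rho$ ([AC, Theorem 3.1], [Ca, Theorem 9.2]). If also $\rho\in AH_0(M)$ and $\rho_n=q(X_n)$, then on each geometrically finite side of $\rho$ the structures $X_n$ converge to that of $\rho$ ([Oh1], [KT, Corollary 2.2]).

**(K7) Thurston's Bounded Image Theorem** [Ke]. If $M$ is acylindrical and $S$ is a component of $\partial_0M$, the bottom conformal structures of the groups $q(X)|_S$ lie in a compact subset of $\mathcal T(S)$.

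## 3. Two lemmas on hyperbolic surfaces

The first lemma says that $\pi_W(X)$ can be read from any curve that is not much longer than $\partial W$, however long $\partial W$ is.

**Lemma 1.** *For every $K\ge1$ there is $C$ with the following property. If a curve $c$ cuts $W$ and*
$$\ell_X(c)\le K\max\{1,\ell_X(\partial W)\},$$
*then $d_W(X,c)\le C$.*

*Proof.* Let $b$ be the curve defining $\pi_W(X)$, so $\ell_X(b)\le\ell_X(c)$. Realize all curves as geodesics, and put $L=\ell_X(\partial W)$. If $L\le1$, the collar lemma bounds $i(b,c)$ and we are done. So assume $L>1$. Then $b$ and $c$ have length at most $KL$. We find an arc that meets both a bounded number of times.

*Suppose $W$ is not an annulus.* From each $x\in\partial W$, follow the inward perpendicular $p_x$ for as long as it realizes the distance to $\partial W$. The endpoints form the cut locus, a finite geodesic graph (see [BE]).

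For all but finitely many $x$, the segment $p_x$ shares its endpoint with exactly one other segment $p_{x'}$. The involution $x\mapsto x'$ preserves length, since locally it is reflection in an edge of the graph. The arc $e_x=p_x\cup p_{x'}$ is simple. It is essential because distinct perpendiculars to a line in $\mathbb H^2$ do not meet.

Let $n(x)$ count the intersections of $e_x$ with $b$ and $c$ off the cut locus. Nearest-point projection to $\partial W$ does not increase length there, so
$$\int_{\partial W}n(x)\,dx\le2\big(\ell_X(b)+\ell_X(c)\big)\le4KL.$$
Hence some $e_x$ meets each of $b,c$ at most $4K+1$ times.

*Suppose $W$ is an annulus with core $a$,* so $L=2\ell_X(a)$. Put $u=\ell_X(a)/2$ and $v=\ell_X(c)/2$, and let an axis of $c$ cross an axis of $a$ at angle $\theta$. The commutator of the corresponding isometries has trace
$$2-4\sinh^2u\,\sinh^2v\,\sin^2\theta .$$
It is not elliptic, so $\sinh u\sinh v\sin\theta\ge1$.

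The axis of $c$ projects orthogonally onto a segment of the axis of $a$, of length $D$ say. By the formula for the angle of parallelism,
$$\cosh(D/2)=1/\sin\theta\le\sinh u\sinh v\le\cosh(u+v).$$
Thus $D\le\ell_X(a)+\ell_X(c)\le(2K+1)\ell_X(a)$. In the annular cover, this lift of $c$ therefore meets a generic geodesic perpendicular to the core at most $2K+2$ times. The same holds for $b$. ∎

The second lemma says that a contraction moves no projection adjacent to $a$ until $a$ is short.

**Lemma 2.** *For every $\epsilon>0$ there is $C$ with the following property. If $(X_t)$ is a contraction of $X$ along a multicurve containing $a$, and $\ell_{X_t}(a)\ge\epsilon$, then $m_a(X,X_t)\le C$.*

*Proof.* By (S2), choose $b$ crossing $a$ with $\ell_{X_t}(b)\le L(\epsilon)$. By (1),
$$\frac{\ell_X(b)}{\ell_X(a)}\le\frac{\ell_{X_t}(b)}{\ell_{X_t}(a)}\le\frac{L(\epsilon)}{\epsilon}.$$
For every $W$ with $a\subset\partial W$, Lemma 1 now bounds both $d_W(X,b)$ and $d_W(X_t,b)$. Finally, $\ell_X(a)\ge\ell_{X_t}(a)\ge\epsilon$. ∎

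## 4. Directed sequences

In this section $\partial M$ is incompressible and $\rho\in AH_0(M)$. We assume that each component $S$ of $\partial_0M$ is of one of two types:

- *conformal*: $S$ is a single geometrically finite side of $\rho$, with structure $\tau_S$;
- *rigid*: every side of $\rho$ in $S$ is degenerate or a pair of pants.

This covers parts (a), (c) and (d) of the Theorem.

Put $\alpha=\alpha(\rho)$, let $\lambda_F$ be the lamination of a degenerate side $F$, and fix $O\in\mathcal T(\partial_0M)$. Lengths and projections are computed in the relevant component. Call a sequence $(X_n)$ in $\mathcal T(\partial_0M)$ **directed** if:

- **(D1)** $X_n|_S\to\tau_S$ for every conformal component $S$;
- **(D2)** $\pi_F(X_n)\to\lambda_F$ for every degenerate side $F$;
- **(D3)** $m_a(X_n,O)\to\infty$ for every $a\in\alpha$.

A sequence is directed if and only if each of its subsequences has a directed subsequence.

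**Proposition 3.** *If $(X_n)$ and $(X'_n)$ are directed, there are paths $\gamma_n$ from $X_n$ to $X'_n$ such that every sequence $Z_n\in\gamma_n$ is directed. On a conformal component where $X_n=X'_n$, the path is constant.*

*Proof.* We work one component $S$ at a time. If $S$ is conformal, use straight segments in fixed Fenchel–Nielsen coordinates. Suppose $S$ is rigid.

*Pinching.* Let $K=2\pi|\chi(S)|$. By (S1), each degenerate side $F$ contains a non-peripheral curve $c_{F,n}$ with
$$\ell_{X_n}(c_{F,n})\le K\max\{1,\ell_{X_n}(\partial F)\}. \tag{2}$$
Contract $X_n$ along $(\alpha\cap S)\cup\bigcup_Fc_{F,n}$ until all these curves have length at most $1/n$. Let $Z_n$ be any point of this path.

The lengths of $c_{F,n}$ and $\partial F$ are multiplied by the same factor $t\le1$, so (2) also holds at $Z_n$. By Lemma 1, both $\pi_F(X_n)$ and $\pi_F(Z_n)$ are boundedly close to $c_{F,n}$. So $c_{F,n}\to\lambda_F$, and $(Z_n)$ satisfies (D2).

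Suppose $m_a(Z_n,O)$ were bounded along a subsequence, for some $a\in\alpha$. Then $\ell_{Z_n}(a)$ would be bounded below, and Lemma 2 would bound $m_a(X_n,Z_n)$. So $m_a(X_n,O)$ would be bounded along that subsequence, a contradiction. Thus $(Z_n)$ satisfies (D3).

Do the same for $X'_n$, with curves $c'_{F,n}$.

*Joining the endpoints.* For a tuple $c=(c_F)$ with $c_F\in\mathcal C(F)$, put
$$R_n(c)=\{Z\in\mathcal T(S):\ \ell_Z(a)\le1/n\text{ for }a\in\alpha\cap S,\ \ \ell_Z(c_F)\le L_0\text{ for all }F\}.$$
This set is convex in Fenchel–Nielsen coordinates for any pants decomposition containing these curves, so it is path connected.

Choose $L_0\ge1$ so that $R_n(c)$ meets $R_n(c')$ whenever $c'$ is obtained by moving one entry $c_F$ to an adjacent vertex $c'_F$. If $c_F$ and $c'_F$ are disjoint, any $L_0$ works. Otherwise they intersect minimally in a one-holed torus or four-holed sphere. In that case give $c_F$ length 1 and the other pants curves length $1/n$. A suitable twist along $c_F$ then gives $c'_F$ uniformly bounded length.

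Move from $(c_{F,n})$ to $(c'_{F,n})$ one edge at a time, along a geodesic in each $\mathcal C(F)$. The corresponding chain of sets $R_n(c)$ contains a path joining the endpoints of the two contractions.

Let $Z_n$ lie on this path. Then $m_a(Z_n,O)\ge n$, which gives (D3). By Lemma 1, $\pi_F(Z_n)$ is boundedly close to a geodesic $[c_{F,n},c'_{F,n}]$. Both endpoints converge to $\lambda_F$, so hyperbolicity gives (D2).

Let $\gamma_n$ be the concatenation of the three paths. ∎

**Lemma 4.** *Let $\mathcal L$ be the set of $\nu\in AH_0(M)$ of the form $\lim q(Z_n)$ with $(Z_n)$ directed. Then $\mathcal L$ is countable.*

*Proof.* Let $\nu_n=q(Z_n)\to\nu\in AH_0(M)$, with $(Z_n)$ directed. By (K2) and (K5), every side of $\rho$ other than a pair of pants is also a side of $\nu$, with the same invariant.

We claim that each $a\in\alpha$ is parabolic for $\nu$. If $\liminf\ell_{Z_n}(a)=0$, this follows from (K5). Otherwise, consider the subsurfaces $W$ with $a\subset\partial W$. By (S2), the curves defining $\pi_W(Z_n)$ have uniformly bounded $Z_n$-length, hence bounded $\nu_n$-length by (K5). The curves defining $\pi_W(O)$ have bounded $O$-length, so there are finitely many. They have bounded $\nu_n$-length because $\nu_n$ converges. Now (D3) and (K4) give $\ell_{\nu_n}(a)\to0$, proving the claim.

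The curves of $\alpha$ generate pairwise non-conjugate maximal abelian subgroups of $\pi_1M$, since they correspond to distinct rank-one cusps of $\rho$. So they also give distinct rank-one cusps of $\nu$, and $|\alpha(\nu)|\ge|\alpha|$.

Choose a multicurve $P$ inside the sides of $\rho$ such that $P\sqcup\alpha$ is a pants decomposition of $\partial_0M$. By the first paragraph, $P\sqcup\alpha(\nu)$ is a multicurve. It has at least as many components, so it too is a pants decomposition. All the remaining sides of $\nu$ are therefore pairs of pants. By (K1), $\nu$ is determined by the multicurve $\alpha(\nu)$, and there are only countably many multicurves. ∎

In the next two statements, $\sigma$ is any point with a neighbourhood contained in $AH_0(M)$. It will be $\rho$ or its mirror image.

**Proposition 5.** *In Proposition 3, suppose $q(X_n)\to\sigma$. Then the paths $q(\gamma_n)$ converge uniformly to $\sigma$. In particular, $q(X'_n)\to\sigma$.*

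*Proof.* By Lemma 4, there are arbitrarily small $r>0$ such that the sphere of radius $r$ about $\sigma$ lies in $AH_0(M)\setminus\mathcal L$.

Suppose infinitely many of the paths leave the open ball of radius $r$. They start inside it for large $n$, so they meet the sphere at points $q(Z_n)$ with $Z_n\in\gamma_n$. The sphere is compact, so a subsequence of these points converges to a point of the sphere. Since $(Z_n)$ is directed, that point lies in $\mathcal L$, a contradiction. ∎

**Corollary 6.** *Suppose every sequence $(X_n)$ with $q(X_n)\to\sigma$ is directed. Then $B$ does not self-bump at $\sigma$, and $AH(M)$ is locally connected at $\sigma$.*

*In the setting of (d), if every sequence in $B_Y$ converging to $\rho$ is directed, the same conclusions hold at $\rho$ for $B_Y$ and its closure.*

*Proof.* Let $U\subset AH_0(M)$ be an open neighbourhood of $\sigma$. There is an open neighbourhood $V\subset U$ of $\sigma$ such that $V\cap B$ lies in one component $D$ of $U\cap B$. Otherwise two sequences converging to $\sigma$ would have their $n$th terms in different components, contradicting Proposition 5.

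Now $V\cup D\subset U$ is an open neighbourhood of $\sigma$ whose intersection with $B$ is the connected set $D$. By (K1), $D$ is dense in $V\cup D$, so $V\cup D$ is connected.

For a Bers slice, the paths of Proposition 3 keep $Y$ fixed. So the same argument works inside $\overline{B_Y}$. ∎

## 5. Proof of the Theorem

### No bumping

Let $\rho$ be as in (a) or (b), and let $\rho_n\to\rho$. By (K6), after passing to a subsequence, a compact core $C$ of $N_\rho$ embeds in the geometric limit.

Composing with the approximating maps gives orientation-preserving embeddings $C\to N_{\rho_n}$. For large $n$ these induce $\rho_n\circ\rho^{-1}$ on a finite generating set, hence on the whole fundamental group. Their images are therefore compact cores, and $\Theta(\rho_n)=\Theta(\rho)$.

So $\Theta$ is constant near $\rho$, and there is no bumping. This proves (b) and the first claim of (a).

For the rest of the proof, replace $M$ by a compact core of $N_\rho$. This preserves the hypotheses; in the acylindrical case it does so by Johannson's theorem (see [CMc]). A neighbourhood of $\rho$ now lies in $AH_0(M)$. In (d) this is automatic.

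By Corollary 6, it suffices to show that sequences converging to $\rho$ are directed. They always satisfy (D2), by (K2).

### Part (a)

Here $\alpha$ is empty, and (D1) is part of (K6). ∎

### Part (d), and part (c) for acylindrical manifolds

Condition (D1) is trivial in both cases. Let $a\in\alpha$ lie on the component $S$, and write $\rho_n|_S=Q(X_n,Y_n)$. The $Y_n$ lie in a compact set, either because they are constant or by (K7).

Lemma 1, applied at $Y_n$ and at $O$ to a fixed curve crossing $a$, shows that $m_a(Y_n,O)$ is bounded. By (K3), $m_a(X_n,Y_n)\to\infty$. Hence $m_a(X_n,O)\to\infty$, which is (D3). ∎

### Part (c) for $S\times I$

Now write $\alpha$ and $\beta$ for the top and bottom cusp multicurves of $\rho$. They have no curve in common. Take the base point to be $(O,O)$. Call $(X_n,Y_n)$ *reversed* if $\rho$ has no degenerate side and $(Y_n,X_n)$ is directed.

**Claim.** *If $Q(X_n,Y_n)\to\rho$, some subsequence is directed or reversed.*

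By (K5), pass to a subsequence along which $Q(X_n,O)$ and $Q(O,Y_n)$ converge. The cusps of the first limit are all on top and form a multicurve $\alpha'$. Those of the second are all on the bottom and form a multicurve $\beta'$. By (K2), each degenerate top side of $\rho$ is a component of $S\setminus\alpha'$, and each degenerate bottom side is a component of $S\setminus\beta'$.

By (K3), $m_a(X_n,O)$ tends to infinity if $a\in\alpha'$, and is bounded otherwise. The same holds for $m_a(Y_n,O)$ and $\beta'$. Since $m_a(X_n,Y_n)\to\infty$ for every cusp $a$ of $\rho$, the triangle inequality gives
$$\alpha\cup\beta\subset\alpha'\cup\beta'.$$

Let $E=(\alpha\setminus\alpha')\cup(\beta\setminus\beta')$. If $E$ is empty, the sequence is directed. Suppose it is not empty. Realize everything geodesically on $O$, and let $G$ be the union of the other curves of $\alpha\cup\beta$ and all degenerate sides of $\rho$.

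A curve of $\alpha\setminus\alpha'$ lies in $\alpha$ but not $\alpha'$, so it is disjoint from $\alpha\cap\alpha'$ and from the closed degenerate top sides. It also lies in $\beta'$ but not $\beta$, so it is disjoint from $\beta\cap\beta'$ and from the closed degenerate bottom sides. The same reasoning applies to $\beta\setminus\beta'$. So $E$ is disjoint from $G$.

If $E$ did not fill $S$, a thin neighbourhood of $E$ would have an essential boundary curve $d$ disjoint from $E\cup G$. Then $d$ would lie in a pair of pants of $S\setminus\alpha$, so $d\in\alpha$. Likewise $d\in\beta$, which is impossible.

So $E$ fills, and $G$ is empty. Thus $\rho$ has no degenerate side, $\alpha\subset\beta'$ and $\beta\subset\alpha'$. The sequence is reversed, and the claim is proved.

Complex conjugation $\nu\mapsto\bar\nu$ is a homeomorphism of $AH(S\times I)$ taking $Q(X,Y)$ to $Q(Y,X)$. Suppose both a directed and a reversed sequence converge to $\rho$. The mirror image of the latter is directed and converges to $\bar\rho$. Proposition 5 then gives $\bar\rho=\rho$.

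This means that an anti-Möbius map commutes with $\rho(\pi_1S)$. It fixes every attracting fixed point, so the limit set lies in a circle. The closed surface group $\rho(\pi_1S)$ then acts cocompactly on a hyperbolic plane, and has no parabolics. But $\rho$ has no degenerate side, so $\alpha$ is a pants decomposition, a contradiction.

By the claim, either all sequences converging to $\rho$ are directed, or all are reversed. In the first case apply Corollary 6 with $\sigma=\rho$. In the second, all sequences converging to $\bar\rho$ are directed, so we apply it with $\sigma=\bar\rho$ and conjugate back. This completes the proof of the Theorem. ∎

## 6. All manifolds with incompressible boundary

The restriction on $M$ in (c) was used only to verify (D3). In general, (D3) follows from the next result, which is a special case of [BBCL, Theorems 1.1 and 1.2]; see [BBCLM, §2] for this formulation. It was not used above.

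> Suppose $Q(X_n,Y_n)$ converges to $\nu$ and has a geometric limit in which a compact core of $N_\nu$ embeds. If $a$ is a top cusp of $\nu$, then $m_a(Y_n,O)$ is bounded.

The source uses a fixed marking in place of $O$. By Lemma 1 this makes no difference.

**Corollary 7** ([BBCLM]). *Part (c) holds for every $M$ with incompressible boundary.*

*Proof.* Normalize $M$ as in Section 5, and let $\rho_n\to\rho$ with $\rho_n\in B$. Let $a\in\alpha(\rho)$ lie on $S$, and write $\rho_n|_S=Q(X_n,Y_n)$. Given any subsequence, pass to a further one along which $\rho_n$ and $\rho_n|_S$ have geometric limits $\widehat N$ and $\widehat N_S$.

By (K6), a compact core of $N_\rho$ embeds in $\widehat N$. A collar of its boundary component $S$ lifts to a compact core of $N_{\rho|_S}$. This core embeds in $\widehat N$, hence in the intermediate cover $\widehat N_S$.

As in [BBCLM], the quoted result now bounds $m_a(Y_n,O)$. By (K3), $m_a(X_n,O)\to\infty$. So every sequence converging to $\rho$ is directed, and Corollary 6 applies. ∎

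## References

- **[Ag]** I. Agol, *Tameness of hyperbolic 3-manifolds*, arXiv:math/0405568.
- **[AC]** J. Anderson, R. Canary, *Cores of hyperbolic 3-manifolds and limits of Kleinian groups II*, J. London Math. Soc. 61 (2000).
- **[ACCS]** J. Anderson, R. Canary, M. Culler, P. Shalen, *Free Kleinian groups and volumes of hyperbolic 3-manifolds*, J. Differential Geom. 43 (1996).
- **[AL]** J. Anderson, C. Lecuire, *Strong convergence of Kleinian groups: the cracked eggshell*, Comment. Math. Helv. 88 (2013).
- **[Be]** L. Bers, *On boundaries of Teichmüller spaces and on Kleinian groups I*, Ann. of Math. 91 (1970).
- **[Bo]** F. Bonahon, *Bouts des variétés hyperboliques de dimension 3*, Ann. of Math. 124 (1986).
- **[BE]** B. Bowditch, D. Epstein, *Natural triangulations associated to a surface*, Topology 27 (1988).
- **[BBCL]** J. Brock, K. Bromberg, R. Canary, C. Lecuire, *Convergence and divergence of Kleinian surface groups*, J. Topol. 8 (2015); arXiv:1407.4439.
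- **[BBCLM]** J. Brock, K. Bromberg, R. Canary, C. Lecuire, Y. Minsky, *Local topology in deformation spaces of hyperbolic 3-manifolds II*, Groups Geom. Dyn. 13 (2019); arXiv:1709.02825.
- **[BBCM1]** J. Brock, K. Bromberg, R. Canary, Y. Minsky, *Local topology in deformation spaces of hyperbolic 3-manifolds*, Geom. Topol. 15 (2011); arXiv:0911.1432.
- **[BBCM2]** J. Brock, K. Bromberg, R. Canary, Y. Minsky, *Convergence properties of end invariants*, Geom. Topol. 17 (2013); arXiv:1208.3983.
- **[BCM]** J. Brock, R. Canary, Y. Minsky, *The classification of Kleinian surface groups, II*, Ann. of Math. 176 (2012).
- **[CG]** D. Calegari, D. Gabai, *Shrinkwrapping and the taming of hyperbolic 3-manifolds*, J. Amer. Math. Soc. 19 (2006).
- **[Ca]** R. Canary, *A covering theorem for hyperbolic 3-manifolds and its applications*, Topology 35 (1996).
- **[CMc]** R. Canary, D. McCullough, *Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups*, Mem. Amer. Math. Soc. 172 (2004).
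- **[CMi]** R. Canary, Y. Minsky, *On limits of tame hyperbolic 3-manifolds*, J. Differential Geom. 43 (1996).
- **[JM]** T. Jørgensen, A. Marden, *Algebraic and geometric convergence of Kleinian groups*, Math. Scand. 66 (1990).
- **[Ke]** A. Kent, *Skinning maps*, Duke Math. J. 151 (2010).
- **[KT]** S. Kerckhoff, W. Thurston, *Non-continuity of the action of the modular group at Bers' boundary of Teichmüller space*, Invent. Math. 100 (1990).
- **[Kl]** E. Klarreich, *The boundary at infinity of the curve complex and the relative Teichmüller space*, Groups Geom. Dyn. 16 (2022).
- **[MM1]** H. Masur, Y. Minsky, *Geometry of the complex of curves I*, Invent. Math. 138 (1999).
- **[MM2]** H. Masur, Y. Minsky, *Geometry of the complex of curves II*, Geom. Funct. Anal. 10 (2000).
- **[Mi1]** Y. Minsky, *Kleinian groups and the complex of curves*, Geom. Topol. 4 (2000).
- **[Mi2]** Y. Minsky, *The classification of Kleinian surface groups, I*, Ann. of Math. 171 (2010).
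- **[Oh1]** K. Ohshika, *Strong convergence of Kleinian groups and Carathéodory convergence of domains of discontinuity*, Math. Proc. Cambridge Philos. Soc. 112 (1992).
- **[Oh2]** K. Ohshika, *Divergence, exotic convergence and self-bumping in quasi-Fuchsian spaces*, arXiv:1010.0070.
- **[PT]** A. Papadopoulos, G. Théret, *On Teichmüller's metric and Thurston's asymmetric metric on Teichmüller space*, in Handbook of Teichmüller Theory I, EMS (2007).
- **[Pa]** H. Parlier, *A shorter note on shorter pants*, Bull. London Math. Soc. 56 (2024); arXiv:2304.06973.
- **[Th]** W. Thurston, *Minimal stretch maps between hyperbolic surfaces*, arXiv:math/9801039.
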